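\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{thmtwo}{Theorem \ref{thm.main}\,(2)}
\newtheorem*{thmthree}{Theorem \ref{thm.main}\,(3)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\om}{\omega}
\newcommand{\sse}{\subseteq}
\newcommand{\re}{\restriction}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\den}[1]{[\![#1]\!]}
\newcommand{\conc}{{}^\frown}

\begin{document}

\title{Barren extensions for arbitrary filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

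\begin{abstract}
Henle, Mathias, and Woodin showed that a Ramsey ultrafilter can be added to the Solovay model without adding sets of ordinals, and Di Prisco and Todorcevic showed that the perfect set property survives. Such results have since been obtained for other ultrafilters, under various combinatorial or topological hypotheses. We show that no hypothesis is needed. A single $\sigma$-closed forcing over the Solovay model extends every filter of the ground model, on every Boolean algebra, to an ultrafilter. It adds no well-ordered sequences of ground model sets, and it preserves the perfect set property and the open graph dichotomy. In particular, relative to an inaccessible cardinal, it is consistent with ZF + DC that every projective filter on $\om$ extends to an ultrafilter while every uncountable set of reals has a perfect subset.
\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}

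A generic extension is \emph{barren} if it has the same sets of ordinals as its ground model. The name comes from Henle, Mathias, and Woodin, who found that a nonprincipal ultrafilter can be added to a choiceless model in this way.

\begin{theorem}[Henle, Mathias, and Woodin, \cite{HMW}]\label{thm.HMW}
Over a model of ZF + $\om\to(\om)^\om$, the forcing $([\om]^\om,\sse^*)$ adds no well-ordered sequences of elements of the ground model.
\end{theorem}

The hypothesis holds in the Solovay model \cite{Mathias}, and there more is preserved. The \emph{perfect set property} (PSP) says that every uncountable set of reals has a perfect subset.

\begin{theorem}[Di Prisco and Todorcevic, \cite{DT}]\label{thm.DT}
If $L(\R)$ is a Solovay model, then its extension by $([\om]^\om,\sse^*)$ satisfies PSP.
\end{theorem}

The ultrafilter in these theorems is Ramsey. Dobrinen and Hathaway \cite{DH} asked how much this matters. They extended Theorem \ref{thm.HMW} to ultrafilters forced by a wide class of topological Ramsey spaces, including some non-p-points, and they raised the question of preserving PSP. For versions of Theorem \ref{thm.DT} for Ramsey spaces, see Mijares \cite{Mijares}. Larson and Zapletal \cite{LZ} isolated \emph{balance}, an amalgamation property which makes a forcing over the Solovay model barren, and a perfect version of it which preserves PSP. Recently, Kowalczyk and Zapletal \cite{KZ} gave balanced forcings which complete any consistent $K_\sigma$ propositional theory on a locally compact space of variables. This covers the filters dual to $F_\sigma$ ideals. They also showed that the theories associated with several Borel ideals, including ideals of density type, are not balanced, and asked whether every consistent theory can be enlarged to a balanced one.

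Each of these results depends on some special feature of the filter being extended. At the other extreme lie models of the full Boolean Prime Ideal Theorem (BPI), from that of Halpern and L\'evy \cite{HL} to Zapletal's recent model with DC and no Vitali set \cite{Z}. Both of those models contain an $\om_1$-sequence of distinct reals, so PSP fails in them.

In this paper we show that Theorems \ref{thm.HMW} and \ref{thm.DT} hold over the Solovay model for all filters at once. Recall the \emph{open graph dichotomy}: if $X\sse 2^\om$ and $\Gamma$ is an open graph on $2^\om$, then either $X$ is covered by countably many $\Gamma$-independent sets, or $X$ contains a perfect $\Gamma$-clique. For the complete graph this is PSP.

\begin{theorem}\label{thm.main}
Let $W$ be the Solovay model. There is a $\sigma$-closed forcing $\PP\in W$ such that every generic extension $W[G]$ by $\PP$ satisfies ZF + DC and has the following properties.
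\begin{enumerate}
\item If $B\in W$ is a Boolean algebra and $F\in W$ is a proper filter on $B$, then $F$ extends in $W[G]$ to an ultrafilter on $B$.
\item $W$ and $W[G]$ have the same sets of ordinals. Moreover, every well-ordered sequence in $W[G]$ of elements of $W$ belongs to $W$.
\item The open graph dichotomy holds in $W[G]$. In particular, so does PSP.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor.con}
The following theories are equiconsistent.
\begin{enumerate}
\item ZFC + there is an inaccessible cardinal.
\item ZF + DC + PSP + every proper filter on $\om$ which belongs to $L(\R)$ extends to an ultrafilter.
\end{enumerate}
\end{cor}

Thus, granted the consistency of an inaccessible, no amount of extending Borel or projective filters to ultrafilters yields, in ZF + DC, a Bernstein set or an $\om_1$-sequence of distinct reals.

Theorem \ref{thm.main} has two limitations. It extends the filters of $W$, and we do not prove that BPI holds in $W[G]$. Also, it concerns the Solovay model, whereas \cite{HMW} and \cite{DH} treat models of determinacy as well. We return to both points in Section \ref{sec.end}. Our forcing is not of the form considered in \cite{KZ}, so their question is not answered as posed, although we do obtain a barren extension completing every consistent theory.

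Here is the idea of the proof. The obvious way to extend a filter is to force with small consistent sets of decisions. The difficulty is that two such sets, lying in mutually generic extensions, may be incompatible. We therefore do not make decisions outright, but give them Boolean values in an auxiliary algebra $\A$, which collapses a large initial segment of $V$ and adds many Cohen reals. After this collapse every small forcing is Cohen forcing, and a set of decisions can be \emph{saturated}: each generic pattern consistent with it already has an instance in it. This yields amalgamation. A condition also carries a filter on $\A$, which turns Boolean values into truth values, so the instances used for saturation are never added to the model.

The scheme of deducing preservation from amalgamation is that of \cite{LZ}. Our use of Boolean values borrows from termspace forcing and Boolean ultrapowers, and saturation is modeled on the construction of existentially closed structures.

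Section \ref{sec.back} reduces part (1) to adding one ultrafilter. Section \ref{sec.sat} treats saturation, and Section \ref{sec.forcing} defines $\PP$ and proves (1). The central step is Proposition \ref{prop.perfect}, which amalgamates a perfect set of conditions. Parts (2) and (3) are deduced from it in Sections \ref{sec.barren} and \ref{sec.psp}. Section \ref{sec.ex} gives examples.

\section{Background: The Solovay model and fine ultrafilters}\label{sec.back}

Let $V$ be a model of ZFC in which $\kappa$ is inaccessible, and let $g\sse\Col(\om,{<}\kappa)$ be generic over $V$. Write $\R$ for $2^\om\cap V[g]$. The \emph{Solovay model} is $W=V(\R)$. Formulas may use a predicate for $V$. A \emph{base model} is a model $V[x]$ with $x\in\R$. The following facts are standard; see \cite{Solovay} or \cite[Chapter 26]{Jech}.

\begin{fact}\label{fact.sol}
Let $M$ be a base model.
\begin{enumerate}
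\item $W$ satisfies ZF + DC. Every element of $W$ is definable in $W$ from a real and an element of $V$. Every subset of $V$ in $W$ belongs to some base model.
\item $M$ is a generic extension of $V$ by a poset of size less than $\kappa$, and $W$ is the Solovay model over $M$. If $Q\in M$ has size less than $\kappa$ in $M$, then $\mathcal P(Q)\cap M$ is countable in $W$, and the extension of $M$ by any generic filter on $Q$ in $W$ is a base model. Every base model is contained in $M[y]$ for some infinite $\lambda<\kappa$ and some $y\in W$ generic over $M$ for $\lambda^{<\om}$.
\item A statement with parameters in $M$ holds in $W$ if and only if, over $M$, $\Col(\om,{<}\kappa)$ forces it to hold in the Solovay model. Hence a subset of $M$ which is definable in $W$ from elements of $M$ belongs to $M$.
\end{enumerate}
\end{fact}

By the homogeneity of $\lambda^{<\om}$, this has the following consequence.

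\begin{fact}\label{fact.name}
Let $\varphi$ be a formula with parameters in a base model $M$. Suppose that some element of some base model satisfies $\varphi$ in $W$. Then there are an infinite $\lambda<\kappa$ and a $\lambda^{<\om}$-name $\dot a\in M$ such that $\dot a[y]$ satisfies $\varphi$ in $W$ for every $y\in W$ generic over $M$.
\end{fact}

By Fact \ref{fact.sol}(1) and reflection, each nonempty set in $W$ is the range of a function in $W$ with domain $D\times\R$, for some $D\in V$. For the set $\mathcal P(\R)\cap W$, this function can be taken definable from elements of $V$. We fix such a function and write it as
$$(d,x)\mapsto A_{d,x}\qquad(d\in\mathcal D,\ x\in\R).$$

A \emph{cone} is a set of the form $\{y\in\R: x\le_T y\}$. An ultrafilter on the Boolean algebra $\mathcal P(\R)\cap W$ is \emph{fine} if it contains every cone. The next argument is a familiar one; compare Blass \cite{Blass}.

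\begin{lemma}\label{lem.fine}
In any extension of $W$ containing a fine ultrafilter $U$, every proper filter $F\in W$ on a Boolean algebra $B\in W$ extends to an ultrafilter.
\end{lemma}

\begin{proof}
In $W$, let $(d,x)\mapsto b_{d,x}$ map $D\times\R$ onto $B$, where $D\in V$. For $y\in\R$ let $B_y$ be the subalgebra generated by $\{b_{d,x}:d\in D,\ x\le_T y\}$. A well-ordering of $D$ yields well-orderings of the algebras $B_y$, uniformly in $y$. So $W$ contains a function assigning to each $y$ an ultrafilter $u_y$ on $B_y$ which includes $F\cap B_y$. Every $b\in B$ lies in $B_y$ for a cone of $y$. Therefore $\{b\in B:\{y:b\in u_y\}\in U\}$ is an ultrafilter including $F$.
\end{proof}

\section{Saturated sets of decisions}\label{sec.sat}

A \emph{variable} is a pair $(d,x)\in\mathcal D\times 2^\om$. A \emph{literal} is a pair $(v,i)$ with $v$ a variable and $i\in2$. An \emph{assignment} on a set of variables is a function from that set to $2$, viewed as a set of literals. For a literal $\ell=((d,x),i)$ in $W$, let $A_\ell=A_{d,x}$ if $i=1$, and $A_\ell=\R\setminus A_{d,x}$ if $i=0$. A finite set $s\in W$ of literals is \emph{bad} if $\bigcap_{\ell\in s}A_\ell$ is disjoint from some cone. Since the intersection of finitely many cones includes a cone,
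\begin{equation}\label{eq.sat}
\text{each finite set of variables in $W$ has an assignment with no bad subset.}
\end{equation}

We need a version of badness for reals outside $W$. A \emph{reason} is a tuple
$$(Q,q,\langle(d_j,\dot x_j,i_j):j<n\rangle)\in V$$
with the following properties: $Q\in V_\kappa$ is a poset, the $\dot x_j\in V_\kappa$ are $Q$-names for reals, and $q\in Q$ forces that $\Col(\om,{<}\kappa)$ forces $\{((d_j,\dot x_j),i_j):j<n\}$ to be bad in the Solovay model. A finite set of literals is \emph{locally bad} if it equals $\{((d_j,\dot x_j[h]),i_j):j<n\}$ for some reason and some $V$-generic filter $h\sse Q$ containing $q$. By Fact \ref{fact.sol}, in $W$ the locally bad sets are exactly the bad sets.

Fix a limit ordinal $\theta>\kappa$ with $\mathcal D\in V_\theta$, and let $\rho:\om\to V_\theta$ be generic for $\Col(\om,V_\theta)$. For the rest of this section, \emph{model} means a model of ZFC which includes $V[\rho]$ and is an inner model of some generic extension of $V[g]$. In such a model $\mathcal D$ is countable, so the literals form a Polish space. The set of reasons and the set $V_\kappa$ are countable as well. Hence being locally bad is a $\Sigma^1_1$ property of a parameter in $V[\rho]$.

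\begin{definition}
A finite set $s$ of literals is \emph{contradictory} if there is a finite set $X$ of variables, containing those of $s$, such that every assignment on $X$ which includes $s$ has a locally bad subset. A set of literals is \emph{consistent} if it has no contradictory finite subset.
\end{definition}

Being contradictory is again $\Sigma^1_1$, and so is absolute between models.

\begin{lemma}\label{lem.cons}\
\begin{enumerate}
\item The empty set is consistent.
\item If $L$ is consistent and $v$ is a variable, then at least one of $L\cup\{(v,0)\}$ and $L\cup\{(v,1)\}$ is consistent.
\item Every bad set is contradictory.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $\{(d_k,x_k):k<m\}$ witnesses that $\emptyset$ is contradictory. For each $f\in 2^m$, choose a reason and a generic filter $h_f$ producing a subset of the assignment $(d_k,x_k)\mapsto f(k)$. Record which names take which of the $x_k$ as values.

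Consider the statement that there are reals $x'_k$ and $V$-generic filters $h'_f$, containing the conditions of the respective reasons, under which the names take the values $x'_k$ in the recorded way. It is $\Sigma^1_1$ in any real which enumerates the finitely many posets and names involved, together with the dense subsets of these posets in $V$. The posets lie in $V_\kappa$, so $W$ contains such a real. By absoluteness the statement has witnesses in $W$. Then every assignment on $\{(d_k,x'_k):k<m\}$ has a bad subset, contrary to (\ref{eq.sat}).

(2) If $X_i$ witnesses that $s_i\cup\{(v,i)\}$ is contradictory for $i=0,1$, then $X_0\cup X_1$ witnesses that $s_0\cup s_1$ is contradictory.

(3) Bad sets are locally bad.
\end{proof}

Using $\rho$ and a universal analytic set, we regard every real $e$ as a \emph{code} for an analytic set $\den e$ of literals. A set $E$ of codes is \emph{consistent} if $\bigcup_{e\in E}\den e$ is consistent. This holds if and only if it holds for all finite subsets of $E$, and for a finite set it is a $\Pi^1_1$ statement. So consistency of a set of codes is absolute between models.

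\begin{definition}
Work in a model $N$, and let $E$ be a consistent set of codes. A Borel function $K$ from $\om^\om$ to finite sequences of codes is \emph{admissible} for $E$ if Cohen forcing $\om^{<\om}$ forces that $E\cup K(\dot z)$ is consistent. The set $E$ is \emph{saturated} if for every admissible $K$ and every $n$, the product $(\om^{<\om})^n$ forces that $E\cup K(\dot z_1)\cup\dots\cup K(\dot z_n)$ is consistent.
\end{definition}

Here and below, a finite sequence of codes is identified with its range.

\begin{lemma}\label{lem.saturate}
Suppose that, in a model $N$, $E$ is a consistent set of codes and $\mu$ is an infinite cardinal with $\mu^{\aleph_0}=\mu$. Let $c=\langle c_\xi:\xi<\mu\rangle$ be generic over $N$ for the finite support product of copies of $\om^{<\om}$. Then in $N[c]$ there is a saturated $E^*\supseteq E$.
\end{lemma}

\begin{proof}
We use the following consequence of absoluteness. If a $\Sigma^1_1$ or $\Pi^1_1$ statement about finitely many Cohen reals has its parameters in $N[c\re\xi]$, then a condition forces it over $N[c\re\xi]$ if and only if it forces it over $N[c]$.

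In $N$, list all pairs consisting of a nice name for a Borel function as above and an element of $\om^{<\om}$, as $\langle(\dot K_\xi,s_\xi):\xi<\mu\rangle$, with each pair occurring cofinally often. Each name has countable support, which is bounded in $\mu$. Define an increasing sequence of consistent sets $E_\xi\in N[c\re\xi]$, starting with $E_0=E$ and taking unions at limits. If $\dot K_\xi$ has support contained in $\xi$, and its value $K_\xi$ is admissible for $E_\xi$ in $N[c\re\xi]$, let
$$E_{\xi+1}=E_\xi\cup K_\xi(s_\xi\conc c_\xi).$$
This is consistent, since $s_\xi\conc c_\xi$ is Cohen generic over $N[c\re\xi]$. Otherwise let $E_{\xi+1}=E_\xi$. Put $E^*=E_\mu$.

Suppose that $K$ is admissible for $E^*$ in $N[c]$ and violates saturation. Take the least $n$ for which there are a finite $E'\sse E^*$ and a condition $(u_1,\dots,u_n)$ forcing that $E'\cup\bigcup_{j\le n}K(\dot z_j)$ is inconsistent. Then $n\ge1$. Choose $\xi$ such that $E'\sse E_\xi$, $s_\xi=u_n$, and $\dot K_\xi$ is a name for $K$ with support contained in $\xi$. As $K$ is admissible for $E_\xi$ in $N[c\re\xi]$, we have $K(z_n)\sse E^*$, where $z_n=u_n\conc c_\xi$.

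Let $(z_1,\dots,z_{n-1})$ be generic over $N[c]$ and extend $(u_1,\dots,u_{n-1})$. Then $(z_1,\dots,z_n)$ is generic over $N[c\re\xi]$, so $E'\cup\bigcup_{j\le n}K(z_j)$ is inconsistent. Thus $(u_1,\dots,u_{n-1})$ and the finite set $E'\cup K(z_n)$ contradict the minimality of $n$.
\end{proof}

\section{A forcing which extends every filter}\label{sec.forcing}

In $V$, let $\nu=|V_\theta|$ and $\mu=2^\nu$. Let $\C$ be the product of $\Col(\om,V_\theta)$ with the finite support product of $\mu^+$ copies of $\om^{<\om}$. We write its generic object as $(\rho,c)$, where $c=\langle c_\eta:\eta<\mu^+\rangle$. For $S\sse\mu^+$, let $\C_S$ consist of the conditions whose Cohen part is supported in $S$. When verifying statements forced by $\C$, we take $(\rho,c)$ generic over $V[g]$.

Let $\A$ be the algebra of all regular open subsets of $\C$ in $W$, and let $\A_S$ consist of the joins of subsets of $\C_S$. The algebra $\A$ is complete in $W$. Each of its elements lies in a base model $M$, and $\A\cap M$ is the completion of $\C$ in $M$. In $M$, the poset $\C$ has the $\nu^+$-chain condition and $\mu^\nu=\mu$. Hence, for $S\in M$ of size at most $\mu$, the set $\A_S\cap M$ has size at most $\mu$ in $M$, and $\mu^{\aleph_0}=\mu$ holds in $M[\rho,c\re S]$.

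A \emph{term} is a function $e:\om\to\A$ in $W$, regarded as a name for a real, and hence for a code. It is a term \emph{over $S$} if its values lie in $\A_S$. Fix a term $e_\emptyset$ over $\emptyset$ for a code of the empty set. The Boolean value of a $\Pi^1_2$ statement about finitely many terms is computed in any base model containing them. By Shoenfield's theorem, the choice of that model is irrelevant.

\begin{definition}
A \emph{condition} is a pair $p=(E,F)$ which belongs to some base model $M$ and has the following properties in $M$.
\begin{enumerate}
\item $E$ is a set of at most $\mu$ terms, $e_\emptyset\in E$, and $\C$ forces that $E$ is consistent.
\item $F$ is a nonempty set of at most $\mu$ nonzero elements of $\A$, closed under finite meets.
\end{enumerate}
A \emph{support} for $p$ in $M$ is a set $S\in M$ of size at most $\mu$ such that $F\sse\A_S$ and all members of $E$ are terms over $S$.
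\end{definition}

The definition does not depend on the base model containing $p$, and supports exist by the chain condition. By Lemma \ref{lem.cons}(1), $(\{e_\emptyset\},\{1\})$ is a condition. We write $p\sse q$ for inclusion in both coordinates.

Say that $(E',F')$ \emph{entails} $(E,F)$ if each member of $F$ is above a member of $F'$, and for each $e\in E$ there is $e'\in E'$ such that $\C$ forces $\den e\sse\den{e'}$. Let $\mathcal G$ be the group of all automorphisms of $\A$ in $W$ which fix $\A_\emptyset$ pointwise. Each $\pi\in\mathcal G$ is determined by its restriction to $\C$, and so is coded in a base model. Since $\pi$ fixes the name for $\rho$, it maps conditions to conditions and preserves entailment.

\begin{definition}
$\PP$ is the set of conditions, quasi-ordered by letting $q\le p$ if and only if $q$ entails $\pi(p)$ for some $\pi\in\mathcal G$.
\end{definition}

This forcing is definable in $W$ from elements of $V$. Observe that
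\begin{equation}\label{eq.normal}
\text{if $q\le p$, then there is a condition $q'\supseteq p$ with $q'\le q\le q'$.}
\end{equation}
Indeed, if $q$ entails $\pi(p)$, take the union of $\pi^{-1}(q)$ with $p$ and close the second coordinate under finite meets.

\begin{lemma}\label{lem.closed}
$\PP$ is $\sigma$-closed. Hence $W[G]$ satisfies DC and has the same reals as $W$.
\end{lemma}

\begin{proof}
By DC and (\ref{eq.normal}), we may assume that a given decreasing sequence is increasing under inclusion. Use countable choice to enumerate each of its members in length $\mu$. The sequence is then coded by a subset of $V$, so it lies in a base model. Its union is a condition, since consistency has finite character. The second assertion is the usual consequence of $\sigma$-closure over a model of DC.
\end{proof}

A condition $(E,F)$ \emph{affirms} a literal $\ell\in W$ if some $a\in F$ forces $\ell\in\den e$ for some $e\in E$. If $p$ affirms $\ell$ and $q\le p$, then $q$ affirms $\ell$.

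\begin{proposition}\label{prop.U}
If $G\sse\PP$ is generic over $W$, then
$$U=\{A_\ell:\text{some }p\in G\text{ affirms }\ell\}$$
is a fine ultrafilter.
\end{proposition}

\begin{proof}
No condition affirms all members of a bad set. Otherwise a nonzero element of $\A$ would force its first coordinate to be inconsistent, by Lemma \ref{lem.cons}(3). So the intersection of finitely many members of $U$ meets every cone. It remains to show that for each variable $v\in W$, densely many conditions affirm $(v,0)$ or $(v,1)$.

Let $p=(E,F)$, and work in a base model containing $p$ and $v$. Let $a$ be the Boolean value of the statement that $\bigcup_{e\in E}\den e\cup\{(v,1)\}$ is consistent. Let $e'$ be a term coding $\{(v,1)\}$ below $a$ and $\{(v,0)\}$ below $-a$. By Lemma \ref{lem.cons}(2), $E\cup\{e'\}$ is forced to be consistent. One of $a$ and $-a$ meets every member of $F$. Add it to $F$, close under meets, and add $e'$ to $E$.
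\end{proof}

Together with Lemma \ref{lem.fine}, this proves Theorem \ref{thm.main}(1). The remaining parts use conditions of the following kind.

\begin{definition}
A condition $(E,F)\in M$ is \emph{full} over the base model $M$ if it has a support $S$ in $M$ such that $F$ is an ultrafilter on $\A_S\cap M$, and $\C_S$ forces that $E$ is saturated in $M[\rho,c\re S]$.
\end{definition}

\begin{lemma}\label{lem.full}
Every condition in a base model $M$ is included in a condition which is full over $M$.
\end{lemma}

\begin{proof}
Work in $M$. Let $S_0$ be a support for $(E,F)$, and obtain $S$ by adding $\mu$ new coordinates to $S_0$. Lemma \ref{lem.saturate}, applied over $M[\rho,c\re S_0]$, gives a $\C_S$-name $\dot E^*$ for a saturated set containing the values of the terms in $E$. Let $E'$ be the set of all terms over $S$ which are forced to belong to $\dot E^*$. By mixing with $e_\emptyset$, every member of $\dot E^*$ is the value of such a term. Extend $F$ to an ultrafilter $F'$ on $\A_S\cap M$. Both $E'$ and $F'$ have size at most $\mu$, so $(E',F')$ is as required.
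\end{proof}

\section{Amalgamating a perfect set of conditions}\label{sec.perfect}

For a function $O:2^{<\om}\to X^{<\om}$ and $t\in2^\om$, let
$$O^t=O(t\re0)\conc O(t\re1)\conc O(t\re2)\conc\cdots.$$
The next lemma is a form of Mycielski's theorem \cite{Mycielski}. It will be important that the $t_j$ may depend on the generic object.

\begin{lemma}\label{lem.myc}
Let $N$ be a transitive model of ZFC containing a family $\langle X_i:i\in I\rangle$ of nonempty sets. Let $\langle O_i:i\in I\rangle$ be a family of functions $O_i:2^{<\om}\to X_i^{<\om}$ which is generic over $N$ for the poset of finite approximations. If $t_1,\dots,t_n\in2^\om$ are distinct, in any outer model, then the families $\langle O_i^{t_j}:i\in I\rangle$, $j\le n$, are mutually generic over $N$ for the finite support product $Q$ of the posets $X_i^{<\om}$.
\end{lemma}

\begin{proof}
Fix a dense open $D\sse Q^n$ in $N$, a number $m$, and a finite approximation $h$. We may assume that $h$ has domain $J\times2^{<k}$, with $J$ finite and $k\ge m$. For $u\in2^k$, let $w_u\in Q$ be obtained by concatenating the values of $h$ along $u\re0,\dots,u\re(k-1)$. Treating the injective $n$-tuples from $2^k$ one at a time, find $w'_u\le w_u$ such that $(w'_{u_1},\dots,w'_{u_n})\in D$ for every such tuple.

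Extend $h$ as follows. For any new index $i$ used by some $w'_u$, assign the empty sequence to all nodes of length less than $k$. For each old or new index $i$ and each $u\in2^k$, let the value at $(i,u)$ be the part of $w'_u(i)$ beyond $w_u(i)$. If the generic family extends this approximation, then the tuple in question meets $D$ whenever the $t_j\re m$ are distinct. The lemma follows by genericity.
\end{proof}

Using fixed bijections of $2^{<\om}$ and $\om^{<\om}$ with $\om$, read each Cohen real $c_\eta$ as a generic function from $2^{<\om}$ to $\om^{<\om}$. Then $c_\eta^t$ is defined for each $t$.

\begin{lemma}\label{lem.pi}
Let $S,S'$ be disjoint subsets of $\mu^+$ of size at most $\mu$ in a base model $M$, and let $t\in\R$. There is $\pi_t\in\mathcal G$ such that for every $a\in\A_{S\cup S'}$, $\pi_t(a)$ is the Boolean value of the statement that $a$ lies in the generic filter determined by $(\rho,c\re S,\langle c_\eta^t:\eta\in S'\rangle)$.
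\end{lemma}

\begin{proof}
Work in $M[t]$. Send a function $O:2^{<\om}\to\om^{<\om}$ to the triple consisting of $O^t$, the sequence of lengths $\langle|O(t\re n)|:n<\om\rangle$, and the values of $O$ off $t$. Restricted to those $O$ for which $O^t$ is infinite, this map is a homeomorphism between dense $G_\delta$ sets. So the algebra of the coordinate $\eta$ is isomorphic to that of a product of two Cohen coordinates, the first of which is $c_\eta^t$. Do this for every $\eta\in S'$, and absorb the second coordinates into the $\mu^+$ many coordinates outside $S\cup S'$. We obtain an automorphism of $\A\cap M[t]$. It extends to $\A$, in which $\A\cap M[t]$ is dense.
\end{proof}

\begin{proposition}\label{prop.perfect}
Let $p$ be full over a base model $M$, let $\lambda<\kappa$ be infinite, and let $\dot q\in M$ be a $\lambda^{<\om}$-name for a condition including $p$. Let $H:2^{<\om}\to\lambda^{<\om}$ in $W$ be generic over $M$ for the poset of finite approximations. Then the conditions $\dot q[H^t]$, $t\in\R$, have a common lower bound in $\PP$.
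\end{proposition}

\begin{proof}
Each $H^t$ is generic over $M$, by Lemma \ref{lem.myc}. Let $p=(E,F)$, and let $S$ witness its fullness. Since $\lambda<\kappa$, there is $S'\in M$ of size at most $\mu$, disjoint from $S$, such that $S\cup S'$ is forced to be a support for $\dot q$. Let $\pi_t$ be as in Lemma \ref{lem.pi}, and write $c^t=\langle c_\eta^t:\eta\in S'\rangle$. In $M$, fix names $\langle\dot e_\alpha:\alpha<\mu\rangle$ and $\langle\dot a_\alpha:\alpha<\mu\rangle$ for enumerations of the two coordinates of $\dot q$. We will find a condition in $M[H]$ which entails $\pi_t(\dot q[H^t])$ for every $t\in\R$.

\medskip
\noindent\emph{The first coordinate.}
Let $(\rho,c)$ be generic over $V[g]$, and put $N=M[\rho,c\re S]$. In $N$ the ordinal $\lambda$ is countable. So for each $\alpha$ there are, in $N$, a countable $J_\alpha\sse S'$ and a Borel function $K_\alpha$ on $\lambda^\om\times(\om^\om)^{J_\alpha}$ with the following property. Whenever $(y,z)$ is generic over $N$ for the product of $\lambda^{<\om}$ with Cohen forcing on the coordinates in $S'$, the value of the term $\dot e_\alpha[y]$ at $(\rho,c\re S,z)$ is $K_\alpha(y,z\re J_\alpha)$.

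The pair $(H,c\re S')$ is generic over $N$. By Lemma \ref{lem.myc}, for any distinct $t_1,\dots,t_n$ in any outer model,
\begin{equation}\label{eq.mutual}
\text{the pairs $(H^{t_j},c^{t_j})$, $j\le n$, are mutually generic over $N$.}
\end{equation}
The set
$$\bigcup_{t\in2^\om}\den{K_\alpha(H^t,c^t\re J_\alpha)}$$
has a $\Sigma^1_1$ definition with parameters in $M[H][\rho,c]$. In $M[H]$, choose for each $\alpha$ a term $e^*_\alpha$ for the code given by this definition. By (\ref{eq.mutual}), for every $t\in\R$ the poset $\C$ forces
$$\den{\pi_t(\dot e_\alpha[H^t])}\sse\den{e^*_\alpha}.$$

We claim that $\{e^*_\alpha:\alpha<\mu\}$ is forced to be consistent. A contradictory subset of $\bigcup_\alpha\den{e^*_\alpha}$ in $M[H][\rho,c]$ would involve only a finite set $I$ of indices $\alpha$ and finitely many distinct reals $t_1,\dots,t_n$. Let $J=\bigcup_{\alpha\in I}J_\alpha$, and put
$$K(y,z)=\langle K_\alpha(y,z\re J_\alpha):\alpha\in I\rangle.$$
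In $N$, the domain $\lambda^\om\times(\om^\om)^J$ of $K$ is homeomorphic to $\om^\om$. The function $K$ is admissible for the set of values of $E$, because $\dot q$ is forced to be a condition including $p$. That set of values is saturated in $N$. So by (\ref{eq.mutual}), the set $\bigcup_{j\le n}K(H^{t_j},c^{t_j}\re J)$ is consistent. This is a contradiction, and the claim follows.

\medskip
\noindent\emph{The second coordinate.}
In $\A$, let
$$a^*_\alpha=\bigwedge_{t\in\R}\pi_t(\dot a_\alpha[H^t]).$$
The action of $\pi_t$ on $\A_{S\cup S'}$ is uniquely determined by Lemma \ref{lem.pi}. So the sequence $\langle a^*_\alpha:\alpha<\mu\rangle$ is definable in $W$ from elements of $M[H]$, and it belongs to $M[H]$. We must show that its finite meets are nonzero. Since the second coordinate of $\dot q$ is closed under finite meets, it suffices to show that
\begin{equation}\label{eq.meet}
\bigwedge_{t\in\R}\pi_t(\dot a[H^t])\ne0
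\end{equation}
whenever $\dot a\in M$ is a name for a member of that coordinate.

Work in $M$. For $r\in\C$, let $r\re S$ be its projection to $\C_S$. For $s\in\lambda^{<\om}$, put
$$Z_s=\{r\in\C_{S\cup S'}:\text{some }s'\supseteq s\text{ forces }r\le\dot a\},\qquad b_s=\bigvee_{r\in Z_s}r\re S.$$
Then $s$ forces $\dot a\le b_s$. It follows that $b_s\in F$. For otherwise $-b_s\in F$, and $s$ would force that the second coordinate of $\dot q$ contains two disjoint elements.

Let $h$ be a finite approximation to $H$, with domain $2^{<k}$. For $u\in2^k$ let $s_u$ be the concatenation of the values of $h$ along $u$. The elements $b_{s_u}$ lie in $F$, so their meet is nonzero. Hence there are $r'\in\C_S$ and $r_u\in Z_{s_u}$ such that $r'\le r_u\re S$ for every $u\in2^k$. Choose $s'_u\supseteq s_u$ forcing $r_u\le\dot a$. Extend $h$ to $h'$ by letting $h'(u)$ be the part of $s'_u$ beyond $s_u$.

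Let $r\in\A$ be the meet of $r'$ with the following finitely many requirements. For each $\eta\in S'$ used by some $r_u$, the function $c_\eta$ takes the value $\emptyset$ on $2^{<k}$, and takes the value $r_u(\eta)$ at each $u\in2^k$. (If $r_u$ does not use $\eta$, this value is $\emptyset$.) Then $r\ne0$. Suppose that $H\supseteq h'$. For any $t\in\R$, with $u=t\re k$, we have $H^t\supseteq s'_u$, and therefore
$$r\le\pi_t(r_u)\le\pi_t(\dot a[H^t]).$$
Such approximations $h'$ are dense, so $H$ extends one of them. This proves (\ref{eq.meet}).

\medskip
Finally, let $E^*=\{e_\emptyset\}\cup\{e^*_\alpha:\alpha<\mu\}$, and let $F^*$ be the set of finite meets of the $a^*_\alpha$. Then $(E^*,F^*)\in M[H]$ is a condition, and it entails $\pi_t(\dot q[H^t])$ for every $t\in\R$.
\end{proof}

\section{No new sets of ordinals}\label{sec.barren}

We first extract from Proposition \ref{prop.perfect} the amalgamation of two conditions.

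\begin{lemma}\label{lem.two}
Let $p$ be full over $M$, let $\lambda<\kappa$ be infinite, and let $\dot q_0,\dot q_1\in M$ be $\lambda^{<\om}$-names for conditions including $p$. If $y_0,y_1\in W$ are mutually generic over $M$, then $\dot q_0[y_0]$ and $\dot q_1[y_1]$ are compatible.
\end{lemma}

\begin{proof}
Otherwise, by Fact \ref{fact.sol}(3), there is a pair $(s_0,s_1)$ such that $\dot q_0[y_0]$ and $\dot q_1[y_1]$ are incompatible for all mutually generic $y_0\supseteq s_0$ and $y_1\supseteq s_1$ in $W$. Let $\dot q$ be a name whose value at $\langle\xi\rangle\conc y$ is $\dot q_0[y]$ if $\xi=0$, and $\dot q_1[y]$ otherwise. Take a generic $H\in W$ with $H(\emptyset)=\emptyset$ and $H(\langle i\rangle)=\langle i\rangle\conc s_i$ for $i<2$. Choose $t_i\in\R$ with $t_i(0)=i$. Then $H^{t_i}=\langle i\rangle\conc y_i$, where $y_i\supseteq s_i$, and $y_0,y_1$ are mutually generic by Lemma \ref{lem.myc}. By Proposition \ref{prop.perfect}, $\dot q_0[y_0]$ and $\dot q_1[y_1]$ are compatible, a contradiction.
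\end{proof}

\begin{thmtwo}
Every well-ordered sequence in $W[G]$ of elements of $W$ belongs to $W$. In particular, $W$ and $W[G]$ have the same sets of ordinals.
\end{thmtwo}

\begin{proof}
Suppose that $p_0$ forces $\tau$ to be a function from an ordinal $\gamma$ into $W$. Choose a base model $M$ containing $p_0$, such that $\tau$ is definable in $W$ from elements of $M$. By Lemma \ref{lem.full}, take $p\supseteq p_0$ full over $M$. It is enough to show that $p$ decides $\tau(\alpha)$ for every $\alpha<\gamma$.

If it does not decide $\tau(\alpha)$, then by (\ref{eq.normal}) there are two conditions including $p$ which force different values for $\tau(\alpha)$. By Fact \ref{fact.name}, there are $\lambda^{<\om}$-names $\dot q_0,\dot q_1\in M$ such that $\dot q_0[y]$ and $\dot q_1[y]$ are two such conditions for every generic $y\in W$. Let $y,y'\in W$ be mutually generic over $M$. By Lemma \ref{lem.two}, both $\dot q_0[y]$ and $\dot q_1[y]$ are compatible with $\dot q_0[y']$. So both force the same value for $\tau(\alpha)$ as $\dot q_0[y']$ does, which is impossible.
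\end{proof}

\section{Preservation of the perfect set property}\label{sec.psp}

\begin{thmthree}
The open graph dichotomy holds in $W[G]$. In particular, so does PSP.
\end{thmthree}

\begin{proof}
By Lemma \ref{lem.closed}, every open graph $\Gamma$ on $2^\om$ in $W[G]$ is coded in $W$. Suppose that $p_0$ forces that $\tau\sse2^\om$ is not covered by countably many $\Gamma$-independent sets. Choose a base model $M$ containing $p_0$ and a code for $\Gamma$, such that $\tau$ is definable in $W$ from elements of $M$. Take $p\supseteq p_0$ full over $M$.

In $W$, only countably many closed $\Gamma$-independent sets are coded in $M$. So there are a condition $q\supseteq p$ and a real $z$, belonging to none of these closed sets, such that $q$ forces $z\in\tau$. By Fact \ref{fact.name}, there are $\lambda^{<\om}$-names $\dot q,\dot z\in M$ whose values have these properties for every generic in $W$. Take $H$ as in Proposition \ref{prop.perfect}, and let $q^*$ be a common lower bound of the conditions $\dot q[H^t]$. Then $q^*\le p$. Put $z_t=\dot z[H^t]$. The map $t\mapsto z_t$ is continuous, and $q^*$ forces that its range is contained in $\tau$.

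For $s\in\lambda^{<\om}$, consider the tree
$$T_s=\{w\in2^{<\om}:\text{some }s'\supseteq s\text{ forces }w\sse\dot z\}\in M.$$
Its set of branches contains $\dot z[y]$ for every generic $y\supseteq s$, and so is not $\Gamma$-independent. Hence there are $s_0,s_1\supseteq s$ and $w_0,w_1\in2^{<\om}$ such that $s_i$ forces $w_i\sse\dot z$, and every real extending $w_0$ is adjacent to every real extending $w_1$.

It follows that each $u\in2^{<\om}$ has extensions $u_0,u_1$ such that $z_t$ is adjacent to $z_{t'}$ whenever $t\supseteq u_0$ and $t'\supseteq u_1$. To see this, take an approximation $h$ to $H$ with domain $2^{<k}$, where $k>|u|$, and take $u'\supseteq u$ of length $k-1$. Let $s$ be the concatenation of the values of $h$ on the initial segments of $u'$, including $u'$. Extend $h$ by letting its value at $u'\conc\langle i\rangle$ be the part of $s_i$ beyond $s$. Such extensions are dense, so $H$ includes one of them.

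Since $\Gamma$ has no loops, $u_0$ and $u_1$ are incompatible. Iterating this splitting gives a perfect set $C\sse2^\om$ such that $z_t$ and $z_{t'}$ are adjacent for all distinct $t,t'\in C$. Then $\{z_t:t\in C\}$ is a perfect $\Gamma$-clique, which $q^*$ forces to be contained in $\tau$.
\end{proof}

This completes the proof of Theorem \ref{thm.main}.

\section{Ultrafilters with barren extensions}\label{sec.ex}

By Theorem \ref{thm.main}(2), the power set of an ordinal is the same in $W$ and $W[G]$. So every proper filter of $W$ on an ordinal extends to an ultrafilter on that ordinal in the usual sense. In particular, the one model $W[G]$ contains an ultrafilter disjoint from each proper Borel ideal on a countable set. This includes the ideals $\mathrm{Fin}^{\otimes\alpha}$ studied in \cite{DH} and the $F_\sigma$ ideals treated in \cite{KZ}. It also includes the ideal of sets of asymptotic density zero and the ideal of nowhere dense subsets of $\mathbb Q$.

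\begin{proof}[Proof of Corollary \ref{cor.con}]
The model $W[G]$ has the same reals as $W$, so its $L(\R)$ is contained in $W$. Hence it satisfies (2). Conversely, ZF + DC + PSP implies that $\om_1$ is inaccessible in $L$, by Specker's theorem \cite{Specker}.
\end{proof}

Applying Theorem \ref{thm.main}(1) to Lindenbaum algebras, we see that every consistent propositional theory in $W$ has a completion in $W[G]$. For example, every partial order in $W$ acquires a linear extension. Likewise, for finite $k$, every graph in $W$ whose finite subgraphs are $k$-colorable acquires a $k$-coloring. No bound on the complexity of the order or the graph is required. Meanwhile PSP holds, so $W[G]$ has no Bernstein set and no $\om_1$-sequence of distinct reals.

\section{Further directions and open problems}\label{sec.end}

The ultrafilter of Proposition \ref{prop.U} measures only the sets of reals in $W$. Section \ref{sec.sat} relies on the fact that badness is decided in small extensions of $V$, and we have no substitute for this when the theory is defined from $G$. So the following question remains open.

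\begin{question}
Is ZF + DC + BPI consistent with PSP, or at least with the nonexistence of Bernstein sets?
\end{question}

Over models of determinacy, the forcings of \cite{HMW}, and many of those in \cite{DH}, also preserve strong partition cardinals. A barren extension which extends \emph{all} filters of its ground model cannot do this. For an infinite cardinal $\delta$, join each subset $x\sse\delta$ of order type $\om$ to $x\setminus\{\min x\}$. The resulting graph is a forest, so it acquires a $2$-coloring, and this coloring refutes $\delta\to(\delta)^\om_2$. For Borel filters this obstacle does not arise.

\begin{question}
Assume AD + $V=L(\R)$. Is there a barren extension in which every proper Borel filter on $\om$ extends to an ultrafilter? Can such an extension preserve PSP and the strong partition cardinals?
\end{question}

\end{document}
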